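\documentclass[11pt]{amsart}

\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr A}
\newcommand{\cS}{\mathscr S}
\newcommand{\bcA}{\bar{\mathscr A}}
\newcommand{\hcA}{\hat{\mathscr A}}
\newcommand{\hcS}{\hat{\mathscr S}}
\newcommand{\mS}{\mathbb S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\gP}{\mathfrak p}
\newcommand{\gQ}{\mathfrak q}
\newcommand{\dC}{\mathfrak C}
\newcommand{\De}{\varDelta}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\sw}{\mathsf{SW}}
\newcommand{\proj}{\mathrm{proj}\mbox{-}}
\newcommand{\mtr}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
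\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\Cl}{Cl}

\title{A short calculation of $K_0$ of locally finite categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Drozd's theorem on the Grothendieck group of an additive
category that is locally finite over a Dedekind domain and satisfies the
Max-condition. The theorem splits this group into a free group with an explicit
basis and the class groups of certain maximal orders. We obtain it by factoring
out the objects that represent these orders. The quotient is a Krull--Schmidt
category, and the splitting of $K_0$ comes from two $2\times2$ matrices.
Freyd's theorem on stable homotopy types is a special case.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

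Let $\cA$ be an additive category with split idempotents whose groups of
morphisms are finitely generated modules over a Dedekind domain. Lattices over
an order and stable homotopy types of polyhedra form such categories. For
polyhedra, Freyd \cite{fr} proved that the group $K_0$ is free. Drozd \cite{dr}
extended this result to all categories satisfying his \emph{Max-condition},
which provides a set $\mS$ of objects playing the part of spheres. He showed that
\[
 K_0(\cA)\simeq K_0(G\cA)\oplus\bigoplus_{S\in\mS}\Cl(S),
\]
where $\Cl(S)$ is the class group of a maximal order and the group of genera
$K_0(G\cA)$ is free on the genera of the objects of $\mS$ and of the
\emph{atomic} objects \cite[4.5--4.7]{dr}. (We follow the numbering of the arXiv
version.) His proof, the only one we know in this generality, glues lattices from
their localizations, transfers the theorems of Roiter and Jacobinski on genera to
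$\cA$, and settles the local case first by means of a pull-back of categories.

The purpose of this note is to prove the same theorem without these steps. We
observe that, modulo the nilradical, every object $A$ has a largest subobject
$\si A$ in $\cS=\add\mS$. Two explicit matrices then show that idempotents split
in $\cA/\cS$ and that $K_0(\cA)\simeq K_0(\cS)\oplus K_0(\cA/\cS)$
(Lemma~\ref{key}). The first summand is a sum of Grothendieck groups of maximal
orders. The second is free, because the morphisms of $\cA/\cS$ form modules of
finite length. This determines $K_0(\cA)$ before any prime has been considered
(Theorem~\ref{split}). In Section~\ref{genera} we translate the answer into the
language of genera and atomic objects, and in Section~\ref{global} we deduce
Drozd's theorem in full (Theorem~\ref{main}) and Freyd's theorem
(Example~\ref{freyd}). Apart from general ring theory, we quote only three
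textbook properties of a maximal order in a skewfield. The local theorem
\cite[3.6]{dr}, which has a weaker hypothesis and is a step in Drozd's proof, is
neither used nor reproved.

The definitions and the passage to the quotient by the nilradical are taken from
\cite{dr}; see also \cite{dk}. The closest relative of Lemma~\ref{key} is a
theorem of Chen and Xi \cite{cx}, who split the higher $K$-groups of
$\End(X\oplus Y)$ for a ``covariant'' morphism $Y\to X$. Our lemma is an
elementary version of this splitting in degree zero, and its item (1) is a form
of the stable isomorphism lemma of Schanuel and Heller \cite{he}. One step in the
proof of Lemma~\ref{atoms} is an easy case of a theorem of Jacobinski \cite{ja}
on local direct summands, which we prove directly. Our contribution is the
observation that the Max-condition produces such a splitting and that Drozd's
theorem can be read off from it.

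\section{Generalities}\label{general}

Categories are small and additive, and $K_0$ is taken with respect to direct
sums. A category is \emph{fully additive} if its idempotents split. We write
$\add$ for the closure under finite direct sums and direct summands (adjoined
formally if necessary), and $\ind\cA$ for the set of isomorphism classes of
indecomposable objects. A direct sum of categories consists of the families of
objects almost all of which are zero. Modules are finitely generated right
modules. We use two standard facts about a fully additive category $\cA$.

\begin{itemize}
\item[(F1)] If $\De=\End S$, the functor $\cA(S,-)$ is an equivalence of
$\add S$ with the category $\proj\De$ of projective $\De$-modules. Moreover,
$\cA(T,A)\simeq\Hom_\De(\cA(S,T),\cA(S,A))$ for $T\in\add S$ and any $A$.
(This is Yoneda's lemma.)
\item[(F2)] If every endomorphism ring in $\cA$ is artinian, or finite over a
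complete discrete valuation ring, then $\cA$ is a \emph{Krull--Schmidt category}:
every object is a finite sum of objects with local endomorphism rings, and the
summands are unique up to isomorphism and order
\cite[23.3]{lam}, \cite[I.3.6]{bass}.
\end{itemize}

Let $\cS=\add\cS$ be a full subcategory of $\cA$. We denote by $\bcA=\cA/\cS$
the quotient by the morphisms that factor through objects of $\cS$, and mark
images in $\bcA$ with a bar. Note that $\bar A=0$ if and only if $A\in\cS$.

\begin{defin}
A \emph{coreflection} of $A$ in $\cS$ is a morphism $\eps:\si A\to A$ with
$\si A\in\cS$ such that $\cA(T,\si A)\to\cA(T,A)$ is bijective for all $T\in\cS$.
\end{defin}

If all objects have coreflections, the rule $\eps\,(\si f)=f\eps$ makes $\si$ an
additive functor, and $\si T\simeq T$ for $T\in\cS$. A morphism $X\to A$ vanishes
in $\bcA$ exactly when it factors through $\eps:\si A\to A$.

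\begin{lem}\label{key}
Suppose that $\cA$ is fully additive and every object has a coreflection in
$\cS$ which is a monomorphism.
\begin{enumerate}
\item If $\bar A\simeq\bar B$, then $A\oplus\si B\simeq B\oplus\si A$.
\item The category $\bcA$ is fully additive.
\item The map $[A]\mapsto([\si A],[\bar A])$ is an isomorphism
$K_0(\cA)\to K_0(\cS)\oplus K_0(\bcA)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $f:A\to B$ and $g:B\to A$ with $1-gf=\eps u$ and $1-fg=\eps v$, and set
\[
 \Phi=\mtr{f&\eps\\u&-\si g}:A\oplus\si B\to B\oplus\si A,
 \qquad \Psi=\mtr{g&\eps\\v&-\si f}.
\]
The first row of $\Psi\Phi$ is $(gf+\eps u,\ g\eps-\eps\,\si g)=(1,0)$. Its
second row, multiplied on the left by the monomorphism $\eps$, is
\[
 \big((1-fg)f-f(1-gf),\ (1-fg)\eps+fg\eps\big)=\eps\,(0,1).
\]
So $\Psi\Phi=1$, and $\Phi\Psi=1$ by symmetry.

(2) Let $e\in\End A$ be idempotent in $\bcA$, say $e-e^2=\eps w$, and set
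\[
 E=\mtr{e&\eps\\w&1-\si e}\in\End(A\oplus\si A).
\]
The first row of $E^2$ is $(e^2+\eps w,\ e\eps+\eps-\eps\,\si e)=(e,\eps)$. Its
second row, multiplied on the left by $\eps$, is
\[
 \big((e-e^2)e+(1-e)(e-e^2),\ (e-e^2)\eps+(1-e)^2\eps\big)=\eps\,(w,\,1-\si e).
\]
Thus $E^2=E$, so $E$ splits in $\cA$. As $\si A$ vanishes in $\bcA$, the image
of $E$ there is $\bar e$, which therefore splits too.

(3) By (1), the element $[A]-[\si A]$ depends only on the isomorphism class of
$\bar A$. Hence $([T],[\bar A])\mapsto[T]+[A]-[\si A]$ is a well-defined
homomorphism. It is inverse to the given one, since $\si T\simeq T$ and
$\bar T=0$ for $T\in\cS$.
\end{proof}

\section{Max-condition and splitting of $K_0$}\label{max}

In the rest of the paper $R$ is a Dedekind domain, not a field, $Q$ is its field
of fractions, and $\cA$ is a fully additive $R$-linear category which is
\emph{locally finite}, or \emph{hom-finite}: all $R$-modules $\cA(A,B)$ are
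finitely generated. The letters $\gP,\gQ$ denote maximal ideals of $R$. For
$R'=Q$, $R_\gP$, $\hat R_\gP$, $Q\otimes_R\hat R_\gP$, we denote the category
$\add(R'\otimes_R\cA)$ by $Q\cA$, $\cA_\gP$, $\hcA_\gP$, $Q\hcA_\gP$,
respectively. Images of objects are denoted in the same way. By (F2), $Q\cA$ and
$\hcA_\gP$ are Krull--Schmidt categories.

Let $\nil(A,B)$ be the set of all $f:A\to B$ such that $gf$ is nilpotent for
every $g:B\to A$. By Levitzki's theorem \cite[10.30]{lam}, this means that
$\cA(B,A)f$ lies in the largest nilpotent ideal of the noetherian ring $\End A$.
Hence these sets form an ideal, the \emph{nilradical}, and every $\nil(A,A)$ is
nilpotent. Let $\cA^0$ be the quotient by this ideal. By construction,
\begin{equation}\label{semi}
 \text{if $f\ne0$ in $\cA^0$, then $gf$ and $fg$ are not nilpotent for some $g$.}
\end{equation}
Idempotents and invertibility lift modulo nilpotent ideals. So $\cA^0$ is fully
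additive, and $\cA\to\cA^0$ induces a bijection on isomorphism classes that
respects direct sums. The same holds after each of the four extensions of scalars
above. Consequently, the groups and classes of objects in Theorem~\ref{main} are
the same for $\cA$ and for $\cA^0$, and \emph{we assume that $\cA=\cA^0$}.

\begin{defin}[{\cite[4.1]{dr}}]
The category $\cA$ satisfies the \emph{Max-condition} if every $W\in\ind Q\cA$
is isomorphic to $QS$ for an object $S$ such that $\De_S=\End_{\cA^0}S$ is a
maximal $R$-order in a skewfield.
\end{defin}

We assume this condition, choose one $S$ for each $W$, denote the set of chosen
objects by $\mS$, and put $\cS=\add\mS$. The \emph{rank vector}
$r(A)=(r_S(A))_{S\in\mS}$ is defined by $QA\simeq\bigoplus_S r_S(A)\,QS$.

Let $\De$ be a maximal order in a skewfield. The \emph{rank} of a $\De$-module
$P$ is the dimension of $QP$ over $Q\De$, and $\Cl(\De)$ denotes the kernel of
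the rank homomorphism $K_0(\De)\to\mZ$. We need the following classical
facts.\footnote{The book \cite{rei} deals with separable algebras, but this is no
restriction here. By maximality the center $Z$ of $\De$ is integrally closed, so
it is a Dedekind domain finite over $R$. Then $\De$ is a maximal $Z$-order in a
central simple algebra, and $\hat\De_\gP$ is the product of its completions at
the primes of $Z$ over $\gP$.}
\begin{itemize}
\item[(M1)] Every $\De$-module without $R$-torsion is projective
\cite[21.4, 10.7]{rei}.
\item[(M2)] Projective $\hat\De_\gP$-modules $P,P'$ with $QP\simeq QP'$ are
isomorphic \cite[11.6, 18.10]{rei}. In particular, projective $\De$-modules are
locally free.
\item[(M3)] A projective $\De$-module $P$ of rank at least $2$ has a direct
summand $\De$, and $P\oplus\De\simeq P'\oplus\De$ implies $P\simeq P'$
(the theorems of Serre and Bass in dimension one \cite[IV.2.5, IV.3.5]{bass}).
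\end{itemize}
The last fact serves only to compare two definitions of the class group.

\begin{lem}\label{coref}
\begin{enumerate}
\item For $S\in\mS$, the $\De_S$-module $\cA(S,A)$ is projective of rank
$r_S(A)$. The functors $\cA(S,-)$ give an equivalence
$\cS\simeq\bigoplus_S\proj\De_S$.
\item Every object has a coreflection in $\cS$ which is a monomorphism.
\item The $R$-modules $\bcA(A,B)$ have finite length.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $0\ne f:S\to A$, then by \eqref{semi} some $gf$ is non-zero in $\De_S$,
hence invertible in $Q\De_S$. So $f$ is not a torsion element and $r_S(A)>0$.
Thus $\cA(S,A)$ is projective by (M1), and $\cA(S,S')=0$ for distinct
$S,S'\in\mS$. This gives the value of the rank and, by (F1), the equivalence.

(2) By (1) and (F1), for each $S$ there is a morphism $A_S\to A$, with
$A_S\in\add S$, which $\cA(S,-)$ turns into an isomorphism. Almost all $A_S$ are
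zero, and $\eps:\si A=\bigoplus_SA_S\to A$ is a coreflection. Let $f:X\to\si A$
and $\eps f=0$. For every $g:\si A\to X$ we have $\eps fg=0$, whence $fg=0$
because $\si A\in\cS$. By \eqref{semi}, $f=0$.

(3) We have $QA\simeq QT$ for some $T\in\cS$. Clearing denominators, we find that
$a1_A$ factors through $T$ for a non-zero $a\in R$. So $a$ annihilates
$\bcA(A,B)$.
\end{proof}

\begin{thm}\label{split}
The category $\bcA=\cA/\cS$ is a Krull--Schmidt category, and the map
$[A]\mapsto\big(([\cA(S,A)])_S,\,[\bar A]\big)$ is an isomorphism
\[
 K_0(\cA)\longrightarrow\bigoplus_{S\in\mS}K_0(\De_S)\oplus K_0(\bcA).
\]
Here $K_0(\De_S)\simeq\mZ\oplus\Cl(\De_S)$, and $K_0(\bcA)$ is free on
$\ind\bcA$.
\end{thm}

\begin{proof}
Lemma~\ref{key} applies by Lemma~\ref{coref}\,(2). So $\bcA$ is fully additive,
and it is a Krull--Schmidt category by Lemma~\ref{coref}\,(3) and (F2). The
isomorphism is that of Lemma~\ref{key}\,(3) combined with
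Lemma~\ref{coref}\,(1).
\end{proof}

\section{Localization and genera}\label{genera}

The \emph{genus} $G(A)$ consists of the objects $B$ with $B_\gP\simeq A_\gP$ for
all $\gP$. Every morphism $\hat A_\gP\to\hat B_\gP$ is congruent modulo $\gP$ to
a morphism $A\to B$. By Nakayama's lemma, an endomorphism of $A$ congruent to $1$
modulo $\gP$ is invertible in $\cA_\gP$. Therefore $A_\gP\simeq B_\gP$ if and
only if $\hat A_\gP\simeq\hat B_\gP$.

Put $\hcS_\gP=\add\{\hat S_\gP\mid S\in\mS\}$. This category is equivalent to
$\bigoplus_S\proj(\hat\De_S)_\gP$. In particular, the objects $\hat S_\gP$ for
distinct $S$ have no common non-zero summands. By (M2),
\begin{equation}\label{rigid}
 \text{if $T,T'\in\hcS_\gP$ and $QT\simeq QT'$, then $T\simeq T'$.}
\end{equation}
The completion $\hat\eps_\gP$ of $\eps:\si A\to A$ is a coreflection of
$\hat A_\gP$ in $\hcS_\gP$, because it induces bijections on the morphisms from
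each $\hat S_\gP$. By \eqref{rigid},
\begin{equation}\label{free}
 (\widehat{\si A})_\gP\simeq\textstyle\bigoplus_S r_S(A)\,\hat S_\gP .
\end{equation}

Let $\dC_\gP=\ind\hcA_\gP\setminus\ind\hcS_\gP$, and let $\dC$ be the disjoint
union of all $\dC_\gP$. For $C\in\dC_\gP$, we denote by $m_C(A)$ the multiplicity
of $C$ in $\hat A_\gP$, and we write $m(A)=(m_C(A))_{C\in\dC}$.

\begin{lem}\label{cores}
There is a bijection $C\mapsto X_C$ from $\dC$ to $\ind\bcA$ such that
$\bar A\simeq\bigoplus_C m_C(A)X_C$ for every $A$.
\end{lem}

\begin{proof}
A morphism $\hat A_\gP\to\hat B_\gP$ factors through $\hcS_\gP$ exactly when it
factors through $\hat\eps_\gP$. Hence the morphisms $\hat A_\gP\to\hat B_\gP$ in
$\hcA_\gP/\hcS_\gP$ form the module $\hat R_\gP\otimes_R\bcA(A,B)$. A module of
finite length is the direct sum of its completions, so the functor
$\bcA\to\bigoplus_\gP\hcA_\gP/\hcS_\gP$ is fully faithful. Every object of the
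target is a summand of an object in the image, and $\bcA$ is fully additive. So
this functor is an equivalence.

Finally, if $C\in\dC_\gP$, the endomorphisms of $C$ that factor through
$\hcS_\gP$ are not invertible, so they lie in the radical of the local ring
$\End C$. Thus the objects of $\dC_\gP$ stay indecomposable and pairwise
non-isomorphic in $\hcA_\gP/\hcS_\gP$, while the other indecomposable objects
vanish.
\end{proof}

\begin{lem}\label{genus}
$G(A)=G(B)$ if and only if $r(A)=r(B)$ and $m(A)=m(B)$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, $m(A)=m(B)$ gives $\bar A\simeq\bar B$ by
Lemma~\ref{cores}, so $A\oplus\si B\simeq B\oplus\si A$ by Lemma~\ref{key}\,(1).
If also $r(A)=r(B)$, the completions of $\si A$ and $\si B$ are isomorphic by
\eqref{free}. Cancelling them in $\hcA_\gP$, we get $\hat A_\gP\simeq\hat B_\gP$
for all $\gP$.
\end{proof}

\begin{defin}[{cf.\ \cite[3.4, 4.4]{dr}}]
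Let $C\in\dC_\gP$. An object $T\in\hcS_\gP$ is a \emph{complement} of $C$ if
$Q(C\oplus T)$ comes from $Q\cA$, that is, has the form
$\bigoplus_Sn_S\,Q\hat S_\gP$. It is the \emph{least} complement if it is a
direct summand of every complement.\footnote{In \cite[3.4]{dr} the least
complement is described by divisibility conditions on multiplicities. If some
$Q\hat S_\gP$ has non-isomorphic indecomposable summands, those conditions alone
do not ensure that $Q(C\oplus T)$ comes from $Q\cA$. We state the definition in
the form in which it is applied in \cite[Example 3.8]{dr}.}
An object $A\in\cA$ is \emph{$\gP$-atomic with core $C$} if
$\hat A_\gP\simeq C\oplus T$, where $T$ is the least complement of $C$, and
$A_\gQ\simeq\bigoplus_Sr_S(A)S_\gQ$ for all $\gQ\ne\gP$. An object is
\emph{atomic} if it is $\gP$-atomic for some $\gP$.
\end{defin}

\begin{lem}\label{atoms}
For every $C\in\dC_\gP$, atomic objects with core $C$ exist and form a single
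genus.
\end{lem}

\begin{proof}
The core determines $\hat A_\gP$, hence $r(A)$, hence all the other localizations.
So only existence has to be proved. Choose $A$ with $\bar A\simeq X_C$ and with
$\sum_Sr_S(A)$ as small as possible. Then $A$ has no non-zero summand in $\cS$.
By Lemma~\ref{cores}, $\hat A_\gP\simeq C\oplus T$ with $T\in\hcS_\gP$, and
$\hat A_\gQ\in\hcS_\gQ$ for $\gQ\ne\gP$. So the coreflection $\hat\eps_\gQ$ is
invertible, and \eqref{free} gives the required form of $A_\gQ$. It remains to
show that the complement $T$ is the least one.

First we check that no $\hat S_\gP$ with $S\in\mS$ is a summand of $T$. Otherwise,
approximating modulo $\gP$, we find $f:S\to A$ and $g:A\to S$ with
$gf\equiv1\pmod\gP$. The right ideal $J=g\,\cA(S,A)$ of $\De_S$ is projective, and
$J_\gP=(\De_S)_\gP$. Split the surjection
$\cA(S,\si A)\simeq\cA(S,A)\to J$. By Lemma~\ref{coref}\,(1), this gives a
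non-zero direct summand $i:S'\to\si A$ such that $g\eps i:S'\to S$ corresponds to
the inclusion $J\subseteq\De_S$. The morphism $\eps i$ is then a split
monomorphism in $\hcA_\gP$, where $g\eps i$ is invertible, and in every other
$\hcA_\gQ$, where $\eps$ is invertible. So the induced map
$\cA(A,S')\to\cA(S',S')$ is surjective after every completion, hence surjective.
Thus $S'$ is a summand of $A$, a contradiction.

Now let $T'$ be any complement, $Q(C\oplus T')\simeq\bigoplus_Sn_S\,Q\hat S_\gP$.
Computing $Q(C\oplus T\oplus T')$ in two ways and using \eqref{rigid}, we obtain
\[
 T\oplus\textstyle\bigoplus_Sn_S\,\hat S_\gP\simeq
 T'\oplus\bigoplus_Sr_S(A)\,\hat S_\gP .
\]
The different $\hat S_\gP$ have no common summands, so $r_S(A)>n_S$ would make
$\hat S_\gP$ a summand of $T$. Hence $r_S(A)\le n_S$ for all $S$, and
cancellation shows that $T$ is a summand of $T'$.
\end{proof}

\section{$K_0$, genera and class groups}\label{global}

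Genera form a monoid under direct sum. Its Grothendieck group is denoted by
$K_0(G\cA)$, and $G:K_0(\cA)\to K_0(G\cA)$ is the natural surjection. For
$S\in\mS$, the \emph{class group} $\Cl(S)$ is the quotient of $G(S)$ by the
relation $S'\oplus S\simeq S''\oplus S$. The sum of the classes of $S'$ and $S''$
is the class of an object $S'''$ with $S'\oplus S''\simeq S\oplus S'''$. For each
$C\in\dC$ we fix an atomic object $A_C$ with core $C$.

\begin{thm}[Drozd]\label{main}
Let $\cA$ be a fully additive hom-finite category over a Dedekind domain which
satisfies the Max-condition.
\begin{enumerate}
\item The group $K_0(G\cA)$ is free. The classes $[G(S)]$, $S\in\mS$, and the
classes $[G(A_C)]$, $C\in\dC$, of the genera of atomic objects form its basis.
\item $\Ker G\simeq\bigoplus_{S\in\mS}\Cl(S)$, and $\Cl(S)\simeq\Cl(\De_S)$.
\item $K_0(\cA)\simeq K_0(G\cA)\oplus\bigoplus_{S\in\mS}\Cl(S)$.
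\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{genus}, the pair $(r,m)$ defines an injective homomorphism
$K_0(G\cA)\to\mZ^{(\mS)}\oplus\mZ^{(\dC)}$. If $e_S$ and $e_C$ denote the standard
basis vectors, it sends $[G(S)]$ to $(e_S,0)$ and $[G(A_C)]$ to $(r(A_C),e_C)$.
These vectors form a basis of the target.

(2) Identify $K_0(\cA)$ with $\bigoplus_SK_0(\De_S)\oplus\mZ^{(\dC)}$ by
Theorem~\ref{split} and Lemma~\ref{cores}. Then $(r,m)\circ G$ is the rank on each
$K_0(\De_S)$ and the identity on $\mZ^{(\dC)}$. Hence
$\Ker G\simeq\bigoplus_S\Cl(\De_S)$.

By Lemma~\ref{genus}, $G(S)$ consists of the objects of $\cS$ with rank vector
$e_S$. They correspond to the projective $\De_S$-modules $J$ of rank $1$. By (M3),
every element of $\Cl(\De_S)$ has the form $[J]-[\De_S]$, and $[J]=[J']$ if and
only if $J\oplus\De_S\simeq J'\oplus\De_S$. So $S'\mapsto[\cA(S,S')]-[\De_S]$ is
a bijection $\Cl(S)\to\Cl(\De_S)$, and it clearly respects addition.

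(3) The surjection $G$ splits, since its target is free.
\end{proof}

\begin{rmk}
Torsion objects, which are split off at the outset in \cite{dr}, need no separate
treatment: the indecomposable ones are atomic, with complement $0$. The theorem
also applies to $\cA_\gP$, where a genus is a single isomorphism class. Hence the
subgroup of $K_0(G\cA)$ generated by the genera of the objects of $\mS$ and of the
$\gP$-atomic objects maps isomorphically onto $K_0(\cA_\gP)$.
\end{rmk}

\begin{exam}\label{freyd}
The stable homotopy category $\sw$ of polyhedra is fully additive and hom-finite
over $\mZ$, and every polyhedron is rationally a bouquet of spheres
\cite{coh}, \cite[Prop.~1.5]{dk}. As $\End S^n=\mZ$, the Max-condition holds with
the spheres as $\mS$, and all class groups vanish. Spheres stay indecomposable in
$Q\widehat{\sw}_p$, so every least complement is $0$.

A polyhedron $A$ is called \emph{$p$-primary} if $p$ is the only prime at which
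it is not a bouquet of spheres. Then $\hat A_p$ is a sum of spheres and of a
non-empty family of objects $C\in\dC_p$. By Lemma~\ref{genus}, $A$ lies in the
genus of the bouquet of these spheres and the corresponding $A_C$. Each $G(A_C)$
is indecomposable, since $(\hat A_C)_p\simeq C$ and the other localizations of
$A_C$ are bouquets of spheres determined by $r(A_C)$. So the $G(A_C)$ are exactly
the indecomposable primary genera, and Theorem~\ref{main} becomes Freyd's theorem
\cite{fr}: \emph{the group $K_0(\sw)$ is free on the spheres and the
indecomposable $p$-primary genera, where $p$ runs over all primes.}
\end{exam}

\end{document}
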